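\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,compress]{natbib}
\usepackage{fullpage,parskip}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator*{\argmax}{argmax}

\title{\textbf{\Large Simultaneous Design-and-Play:\\ A Short Proof of Global Convergence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An incentive designer who cannot wait for a game to settle may adjust the incentives while the agents are still learning. Liu et al.\ (2021) stated mean-square rates for such a scheme, $O(k^{-2/3})$ in unconstrained games and $O(k^{-2/7})$ in simplex-constrained games, with a separate analysis for each. We derive both rates from one observation: the square root of the Bregman divergence between the equilibrium and the current play is Lipschitz in the incentive. The proof needs no upper bounds on the step-size constants, and on the simplex it yields every exponent below $2/3$. It also repairs two defects in the original statements. The designer's $k^{-2/3}$ rate requires a lower bound on the designer's step size, whose exact threshold we find. The original assumptions on the simplex contradict each other, so we prove that result under weaker assumptions that can be satisfied.
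\end{abstract}

\section{Introduction}

Tolls, taxes and subsidies act on a society through the reactions of its members. A road authority that changes a toll must reckon with the traffic pattern that drivers will eventually adopt, and a regulator who taxes emissions must reckon with the output that firms will eventually choose. Selecting a good incentive is therefore a bilevel problem, with an objective at the top and an equilibrium at the bottom.

Computing a new equilibrium after every change of incentive is expensive. \citet{liu} avoid this by letting the two levels advance together: the agents take one mirror step, and the designer takes one gradient step as though the agents were already at equilibrium. Their main theorem gives the rate $O(k^{-2/3})$ for unconstrained games. A companion theorem gives $O(k^{-2/7})$ for games on probability simplices.

The obstacle in both theorems is that the agents chase a moving target. In \citep{liu}, the speed of the target is bounded through formulas for the Jacobian of the equilibrium, including an active-set formula from \citep{parise}. Its effect on the divergence is then bounded through the smoothness of the mirror map. The entropy is not smooth, so on the simplex the target is itself perturbed, and further estimates are needed to pass between the resulting divergences. The two proofs use eleven lemmas in all.

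\textbf{Contribution.} We ask: \emph{can a single estimate account for the moving target in both geometries?} Let $x_*(\theta)$ be the equilibrium under incentive $\theta$, let $D$ be the agents' Bregman divergence, and put
\[
G(\theta,x)=\sqrt{D\bigl(x_*(\theta),x\bigr)}.
\]
We show that $G$ is Lipschitz in $\theta$. On the simplex, its Lipschitz constant grows only like $\sqrt{\log(1/\min_j x_j)}$. The proof reads the speed of the target off the stability assumption, without differentiating the equilibrium, and measures it in the coordinates $\sqrt{x_j}$ when the game is on the simplex. Given this estimate, both theorems follow from the same one-page argument. The only other lemma is an elementary fact about numerical sequences.

Our statements differ from the printed ones in two places, and both changes are forced.
\begin{itemize}
\item With designer step $\alpha/(k+1)$ and a $\mu$-strongly convex objective, the designer's $k^{-2/3}$ rate needs $\mu\alpha>1/3$. This condition is absent from \citep{liu}, and the claim is false without it (Proposition~\ref{prop:threshold}).
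\item On a nontrivial simplex, no game satisfies both the Lipschitz condition and the stability condition of \citep{liu} (Proposition~\ref{prop:empty}). We do not exploit this. We replace the Lipschitz condition by a weaker growth condition, which logit games satisfy.
\end{itemize}

\textbf{Organization.} Section~\ref{sec:related} reviews earlier work. Sections~\ref{sec:problem} and~\ref{sec:alg} recall the problem and the algorithms. Section~\ref{sec:conv} states the theorems, and Section~\ref{sec:logit} treats logit games. The whole convergence proof is in Appendix~\ref{app:proof}. Appendix~\ref{app:assumptions} compares our hypotheses with the original ones.

\textbf{Notation.} The norm $\|\cdot\|$ is Euclidean; other norms would change only constants. Logarithms and square roots of vectors are taken entrywise. The letter $C$ denotes a finite constant that may change from line to line. It may depend on the problem, the initial point and the step-size parameters, but not on the iteration or the sample path.

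\section{Related work}\label{sec:related}

\textbf{Two-timescale methods.} The plan of bounding the tracking error first, and then treating it as a bias in the upper-level gradient, is that of \citet{hong} and \citet{liu}. We keep this plan. Euclidean iterations with a strongly monotone or contractive fast operator are also analyzed by \citet{doan}, who uses a coupled Lyapunov function, and by \citet{chandak}, who obtains faster rates by averaging the noise in the analysis. Those results do not cover mirror steps in a game that is only assumed stable around its equilibrium.

\textbf{Incentives and moving equilibria.} Other rules for adapting incentives to learning agents are studied in \citep{maheshwari,vasileiou}. The tracking of drifting minimizers and equilibria is studied in \citep{cutler,duvocelle}.

\textbf{Borrowed tools.} The one-step inequality for mirror descent is standard \citep{njls}, and Lemma~\ref{lem:chung} is a form of the lemma of \citet{chung}. Bounding the motion of a solution by strong monotonicity is classical \citep{dafermos}; see also \citep{cutler}. Mixing with the uniform distribution in order to follow a moving target goes back to the fixed-share method \citep{hw}. The scalar inequality \eqref{eq:scalar} is of the kind used by \citet{yb} to bound the second moment of a log-likelihood ratio by the Kullback--Leibler (KL) divergence; see \citep{kaji} for recent related bounds. We prove each of these in the form we need. What we add is their combination into the Lipschitz bound on $G$, and the common proof that results.

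\section{Problem Formulation}\label{sec:problem}

There are $N$ agents, or classes of agents, with strategy sets $\cX^i\subseteq\RR^{d^i}$. Write $\cX=\prod_i\cX^i\subseteq\RR^d$. An incentive $\theta$ in a compact convex set $\Theta$ determines the marginal rewards $v_\theta(x)=(v^i_\theta(x))_i$. The equilibrium $x_*(\theta)\in\cX$ satisfies
\begin{equation}\label{eq:vi}
\bigl\la v_\theta\bigl(x_*(\theta)\bigr),\,x-x_*(\theta)\bigr\ra\le0\qquad\text{for all }x\in\cX .
\end{equation}
The designer minimizes $f_*(\theta)=f(\theta,x_*(\theta))$ over $\Theta$. We denote the minimizer by $\theta_*$.

In \citep{liu}, agent $i$ carries a weight $\lambda^i>0$ and uses the step size $\lambda^i\beta_k$. The equilibrium condition, the stability condition and the agents' updates then involve only the products $\lambda^iv^i_\theta$. We absorb the weights into $v_\theta$ and its estimates, which loses no generality.

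\section{Algorithm}\label{sec:alg}

Let $\psi(x)=\sum_i\psi^i(x^i)$ and $D(u,x)=\psi(u)-\psi(x)-\la\nabla\psi(x),u-x\ra$. The mirror map $\psi$ is strongly convex: for some $\sigma>0$,
\begin{equation}\label{eq:sc}
D(u,x)\ge\tfrac\sigma2\|u-x\|^2 .
\end{equation}
In round $k$, the agents observe an estimate $\hat v_k$ of $v_{\theta_k}(x_k)$ and compute
\begin{equation}\label{eq:play}
y_{k+1}=\argmax_{y\in\cX}\bigl\{\beta_k\la\hat v_k,y\ra-D(y,x_k)\bigr\}.
\end{equation}
They form their next profile $x_{k+1}$ from $y_{k+1}$ as described below. The designer then takes the projected step
\begin{equation}\label{eq:design}
\theta_{k+1}=\Pi_\Theta(\theta_k-\alpha_kg_k),\qquad g_k=\tilde\nabla f(\theta_k,x_{k+1}).
\end{equation}
The surrogate gradient comes from an equation $\Phi(\theta,x)=0$ that the equilibrium solves:
\begin{equation}\label{eq:surrogate}
\tilde\nabla f=\nabla_\theta f-(\partial_\theta\Phi)^\top(\partial_x\Phi)^{-\top}\nabla_xf .
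\end{equation}

\subsection{Unconstrained Game}

Here $\cX=\RR^d$, and $\nabla\psi$ is $H_\psi$-Lipschitz. The agents play $x_{k+1}=y_{k+1}$, and $\Phi(\theta,x)=v_\theta(x)$.

\subsection{Simplex-Constrained Game}

Here each $\cX^i$ is a probability simplex and $\psi$ is the negative entropy. Thus $D(u,x)=\sum_{j=1}^du_j\log(u_j/x_j)$, and \eqref{eq:sc} holds with $\sigma=1$ by Pinsker's inequality. Step \eqref{eq:play} reads $y^i_{k+1}\propto x^i_k\exp(\beta_k\hat v^i_k)$. The agents play
\begin{equation}\label{eq:mix}
x_{k+1}=(1-\nu_k)\,y_{k+1}+\nu_k\,\bar x,
\end{equation}
where $\bar x$ is the profile of uniform distributions. (This $x_{k+1}$ is called $\tilde x_{k+1}$ in \citep{liu}.) The surrogate uses $\Phi(\theta,x)=x-h_\theta(x)$, where $h_\theta(x)$ is the noiseless step \eqref{eq:play} taken from $x$.

\begin{remark}
The displayed algorithms of \citep{liu} contain some slips of sign and transposition, and their proximal terms differ from those in the accompanying analysis. We use the intended versions. The designer descends with step $\alpha_k$, the arguments of $D$ are ordered as in the proofs of \citep{liu}, and the surrogate obeys the chain rule.
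\end{remark}

\section{Convergence Analysis}\label{sec:conv}

Recall that $G(\theta,x)^2=D(x_*(\theta),x)$. The conditions below are required for all $\theta,\theta'\in\Theta$ and $x\in\cX$. On the simplex, it is enough that $v_\theta$ and $\tilde\nabla f$ be defined, and the conditions hold, at profiles $x$ that are positive or are equilibria for some incentive.

\begin{assumption}\label{as:game}
The game has an equilibrium $x_*(\theta)$ and satisfies the following.
\begin{itemize}
\item[(i)] \emph{Strong stability:} $\la v_\theta(x),x_*(\theta)-x\ra\ge G(\theta,x)^2$.
\item[(ii)] \emph{Dependence on the incentive:} $\|v_\theta(x)-v_{\theta'}(x)\|\le\rho\|\theta-\theta'\|$.
\item[(iii)] \emph{Growth:} $\|v_\theta(x)\|\le K(1+G(\theta,x))$ in the unconstrained case, and $\|v_\theta(x)\|\le K(1+G(\theta,x)^2)$ on the simplex.
\end{itemize}
\end{assumption}

\begin{assumption}\label{as:f}
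The function $f_*$ is differentiable and $\mu$-strongly convex, with $\|\nabla f_*\|\le M$. The surrogate satisfies $\|\tilde\nabla f(\theta,x)-\nabla f_*(\theta)\|\le\tilde H\,G(\theta,x)$.
\end{assumption}

\begin{assumption}\label{as:noise}
Let $\cF_k$ be the history up to and including $(\theta_k,x_k)$. Then $\EE[\hat v_k\mid\cF_k]=v_{\theta_k}(x_k)$ and $\EE[\|\hat v_k-v_{\theta_k}(x_k)\|^2\mid\cF_k]\le\delta^2$.
\end{assumption}

Each of these conditions follows directly from its counterpart in \citep{liu}; see Appendix~\ref{app:compare}. Assumption~\ref{as:f} is all that we use about the surrogate, which may therefore depend on $k$ or differ from \eqref{eq:surrogate}.

\subsection{Unconstrained Game}

As in \citep{liu}, progress is measured by
\[
\epsilon^\theta_k=\EE\|\theta_k-\theta_*\|^2,\qquad \epsilon^x_{k+1}=\EE\,D\bigl(x_*(\theta_k),x_{k+1}\bigr).
\]

\begin{theorem}\label{thm:main}
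Consider an unconstrained game under Assumptions~\ref{as:game}--\ref{as:noise}. Let $\alpha_k=\alpha/(k+1)$ and $\beta_k=\beta/(k+1)^{2/3}$ with any $\alpha,\beta>0$. Then
\[
\epsilon^x_k=O(k^{-2/3}),\qquad\text{and}\qquad\epsilon^\theta_k=O(k^{-2/3})\ \text{ if }\mu\alpha>1/3 .
\]
If $\mu\alpha\le1/3$, then $\epsilon^\theta_k=O(k^{-p})$ for every $0<p<2\mu\alpha$.
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:proof}.
\end{proof}

The upper bounds on $\beta$ and $\alpha/\beta^{3/2}$ imposed in \citep{liu} are thus unnecessary. The threshold $1/3$ cannot be lowered or included, even under those bounds (Proposition~\ref{prop:threshold}).

\subsection{Simplex-Constrained Game}

On the simplex, \citep{liu} compares the play with a mixed version of the equilibrium:
\[
\tilde\epsilon^x_{k+1}=\EE\,D\bigl((1-\nu_k)x_*(\theta_k)+\nu_k\bar x,\;x_{k+1}\bigr).
\]

\begin{theorem}\label{thm:kl}
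Consider a simplex-constrained game under Assumptions~\ref{as:game}--\ref{as:noise}. Let $\alpha_k=\alpha/(k+1)^a$, $\beta_k=\beta/(k+1)^b$ and $\nu_k=\nu/(k+1)^{2b}$, with $\alpha,\beta>0$, $\nu\in(0,1]$ and $0<3b/2<a<1$. Then $\epsilon^\theta_k$, $\epsilon^x_k$ and $\tilde\epsilon^x_k$ are all $O(k^{-b})$. In particular, the schedule $(a,b)=(1/2,2/7)$ of \citep{liu} gives
\[
\epsilon^\theta_k=O(k^{-2/7}),\qquad\tilde\epsilon^x_k=O(k^{-2/7}).
\]
\end{theorem}
\begin{proof}
The argument in Appendix~\ref{app:proof} covers this case as well.
\end{proof}

Any $b<2/3$ can be reached by a suitable choice of $a$. The gain comes from paying a factor $\sqrt{\log(1/\nu_k)}$ for the boundary where \citep{liu} pays $1/\nu_k$. This matters even for the rate $k^{-2/7}$: to absorb its larger factor, the tracking estimate in Appendix~D.1 of \citep{liu} takes $\alpha_k=\alpha/(k+1)$, although the theorem there prescribes $\alpha/(k+1)^{1/2}$.

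\section{Extension to Logit Games}\label{sec:logit}

The congestion-pricing experiment in \citep{liu} adds a logarithmic term to the costs. Such games violate the original Lipschitz condition, but they satisfy Assumption~\ref{as:game}. Let
\[
v_\theta(x)=w_\theta(x)-\log x,
\]
where $w$ is continuously differentiable on $\Theta\times\cX$ and $\la w_\theta(x)-w_\theta(x'),x-x'\ra\le0$.

By Brouwer's theorem there is a profile $u$ with $u^i\propto\exp w^i_\theta(u)$ for all $i$. Its entries exceed some $m>0$ that is independent of $\theta$. Each block of $v_\theta(u)$ is constant, so $u$ is an equilibrium and
\[
\la v_\theta(x),u-x\ra=\la v_\theta(x)-v_\theta(u),u-x\ra\ge\la\log u-\log x,u-x\ra\ge D(u,x).
\]
This is (i), and (ii) is immediate. Condition (iii) follows from
\[
m\log(1/x_j)\le\textstyle\sum_lu_l\log(1/x_l)\le D(u,x)+N\log d .
\]

Assumption~\ref{as:f} has to be checked for the objective and surrogate at hand. For example, take $N=1$, $w_\theta(x)=\theta$ and $f=\kappa\|\theta\|^2+c(x)$, with $c$ smooth and $\kappa$ large. Then it holds for the surrogate $2\kappa\theta+(\operatorname{diag}x-xx^\top)\nabla c(x)$, which is exact at equilibrium and Lipschitz in $x$.

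\appendix

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:kl}}\label{app:proof}

Set $\Lambda(x)=1$ in the unconstrained case. For a positive profile on the simplex, set $\Lambda(x)=\max\{2,\max_j\log(1/x_j)\}$ and note that
\begin{equation}\label{eq:cap}
D(u,x)\le N\Lambda(x)\qquad\text{for all }u\in\cX .
\end{equation}
The proof rests on two lemmas, which are proved after it.

\begin{lemma}\label{lem:lip}
Under Assumption~\ref{as:game}(i)--(ii), $G(\theta',x)\le G(\theta,x)+C\sqrt{\Lambda(x)}\,\|\theta'-\theta\|$.
\end{lemma}

\begin{lemma}\label{lem:chung}
Let $p\in(0,1]$, $\gamma_k\to0$ and $\liminf_kk\gamma_k>p$. If $0\le z_k<\infty$ and $z_{k+1}\le(1-\gamma_k)z_k+C\gamma_kk^{-p}$ for all large $k$, then $z_k=O(k^{-p})$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:kl}]
In the unconstrained case, put $b=2/3$, $\nu_k=0$ and $\ell_k=1$. On the simplex, put $\ell_k=\log(k+2)$. There we may assume that $x_0$ is positive, since otherwise the argument can start at $k=1$. The entries of $x_{k+1}$ are at least $\nu_k/d$ by \eqref{eq:mix}. Hence in both cases $\Lambda(x_k),\Lambda(x_{k+1})\le C\ell_k$, and the step sizes satisfy
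\begin{equation}\label{eq:steps}
\sqrt{\ell_k}\,\alpha_k\le C\beta_k^{3/2},\qquad\nu_k\le C\beta_k^2,\qquad\ell_k\beta_k\to0 .
\end{equation}
Write $G_k=G(\theta_k,x_k)$ and $G_k^+=G(\theta_k,x_{k+1})$. Let $P_k=\EE\,G_k^2$ and $Q_k=\EE(G_k^+)^2$, so that $Q_k=\epsilon^x_{k+1}$.

\textbf{Step 1: the agents move.} Let $u=x_*(\theta_k)$. Optimality in \eqref{eq:play} and the three-point identity for $D$, followed by \eqref{eq:sc}, give
\begin{align*}
D(u,y_{k+1})&\le D(u,x_k)-\beta_k\la\hat v_k,u-y_{k+1}\ra-D(y_{k+1},x_k)\\
&\le G_k^2-\beta_k\la\hat v_k,u-x_k\ra+\beta_k^2\|\hat v_k\|^2/(2\sigma).
\end{align*}
Condition on $\cF_k$. By unbiasedness and stability, the inner product has mean at least $G_k^2$. By the variance bound and the growth condition, together with \eqref{eq:cap} on the simplex, $\|\hat v_k\|^2$ has mean at most $C(1+\ell_kG_k^2)$. The mixing step adds at most $\nu_kD(u,\bar x)\le C\beta_k^2$, because the KL divergence is convex in its second argument. Therefore
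\begin{equation}\label{eq:Q}
Q_k\le(1-\beta_k+C\ell_k\beta_k^2)P_k+C\beta_k^2 .
\end{equation}

\textbf{Step 2: the target moves.} By Assumption~\ref{as:f}, $\|\theta_{k+1}-\theta_k\|\le\alpha_k\|g_k\|\le\alpha_k(M+\tilde HG_k^+)$. Lemma~\ref{lem:lip} and \eqref{eq:steps} give
\[
G_{k+1}\le G_k^++C\beta_k^{3/2}(1+G_k^+).
\]
Square this using $(s+t)^2\le(1+\beta_k/2)s^2+(1+2/\beta_k)t^2$, and take expectations:
\begin{equation}\label{eq:P}
P_{k+1}\le(1+\beta_k/2+C\beta_k^2)Q_k+C\beta_k^2 .
\end{equation}
By induction, \eqref{eq:Q} and \eqref{eq:P} show that every $P_k$ is finite. Since $\ell_k\beta_k\to0$, they also give
\[
P_{k+1}\le(1-\beta_k/3)P_k+C\beta_k^2\qquad\text{for large }k .
\]
As $k\beta_k\to\infty$, Lemma~\ref{lem:chung} yields $P_k=O(k^{-b})$. Then $\epsilon^x_{k+1}=Q_k=O(k^{-b})$ by \eqref{eq:Q}. On the simplex, convexity of $D$ in its first argument and \eqref{eq:cap} give $\tilde\epsilon^x_{k+1}\le Q_k+C\nu_k\ell_k=O(k^{-b})$.

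\textbf{Step 3: the designer converges.} Let $r_k=\|\theta_k-\theta_*\|$. Strong convexity and the optimality of $\theta_*$ give $\la\nabla f_*(\theta_k),\theta_k-\theta_*\ra\ge\mu r_k^2$. The projection in \eqref{eq:design} is nonexpansive, so
\[
r_{k+1}^2\le(1-2\mu\alpha_k)r_k^2+2\alpha_k\tilde HG_k^+r_k+\alpha_k^2(M+\tilde HG_k^+)^2 .
\]
Fix $p\in(0,b]$ with $p<\liminf_k2\mu k\alpha_k$, and choose $\eta>0$ so small that $p<\liminf_k(2\mu-\eta)k\alpha_k$. Use $2\tilde HG_k^+r_k\le\eta r_k^2+(\tilde HG_k^+)^2/\eta$ and take expectations. Both $Q_k$ and $\alpha_k$ are $O(k^{-p})$, so
\[
\epsilon^\theta_{k+1}\le\bigl(1-(2\mu-\eta)\alpha_k\bigr)\epsilon^\theta_k+C\alpha_kk^{-p}.
\]
Lemma~\ref{lem:chung} gives $\epsilon^\theta_k=O(k^{-p})$. The choice $p=b$ is allowed in Theorem~\ref{thm:main} when $2\mu\alpha>2/3$. It is always allowed in Theorem~\ref{thm:kl}, where $k\alpha_k\to\infty$.
\end{proof}

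\subsection{Proof of Lemma~\ref{lem:lip}}

\begin{proof}
Let $u=x_*(\theta)$ and $u'=x_*(\theta')$. Stability for $\theta'$ at the point $u$, and then \eqref{eq:vi} for $\theta$, give
\[
D(u',u)\le\la v_{\theta'}(u),u'-u\ra\le\la v_{\theta'}(u)-v_\theta(u),u'-u\ra\le\rho\|\theta'-\theta\|\,\|u'-u\| .
\]
With \eqref{eq:sc}, this yields
\begin{equation}\label{eq:sens}
\sqrt{D(u',u)}\le\rho\sqrt{2/\sigma}\,\|\theta'-\theta\| .
\end{equation}
It remains to prove the triangle inequality
\begin{equation}\label{eq:tri}
\sqrt{D(u',x)}\le\sqrt{D(u,x)}+C\sqrt{\Lambda(x)}\sqrt{D(u',u)} .
\end{equation}
We use the following fact. If $F\ge0$ is $C^1$ on a convex set and $\|\nabla F\|^2\le4L^2F$, then $\sqrt F$ is $L$-Lipschitz. Indeed, the gradient of $\sqrt{F+\varepsilon}$ has norm at most $L$ for every $\varepsilon>0$.

\emph{Unconstrained case.} Take $F=D(\cdot,x)$. Then $\|\nabla F(z)\|^2=\|\nabla\psi(z)-\nabla\psi(x)\|^2\le(2H_\psi^2/\sigma)F(z)$ by \eqref{eq:sc}. Since also $\|u'-u\|^2\le(2/\sigma)D(u',u)$, we obtain \eqref{eq:tri}.

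\emph{Simplex case.} Write $\Lambda=\Lambda(x)\ge2$, and define on $[0,1]^d$ the $C^1$ function
\[
F(q)=\sum_j\bigl(q_j^2\log(q_j^2/x_j)-q_j^2+x_j\bigr).
\]
Then $F(\sqrt z)=D(z,x)$ for $z\in\cX$. For positive $q$, put $s_j=\log(q_j^2/x_j)\le\Lambda$, so that
\[
F(q)=\sum_jq_j^2(s_j-1+e^{-s_j}),\qquad\|\nabla F(q)\|^2=4\sum_jq_j^2s_j^2 .
\]
The function $(s-1+e^{-s})/s^2=\int_0^1(1-t)e^{-ts}\,dt$ is decreasing, and its value at $s=\Lambda$ is at least $1/(2\Lambda)$. Thus
\begin{equation}\label{eq:scalar}
s^2\le2\Lambda(s-1+e^{-s})\qquad\text{for all }s\le\Lambda .
\end{equation}
Hence $\|\nabla F\|^2\le8\Lambda F$ for positive $q$, and on all of $[0,1]^d$ by continuity. So $\sqrt F$ is $\sqrt{2\Lambda}$-Lipschitz. Finally, $\log t\le t-1$ with $t=\sqrt{u_j/u'_j}$ gives the usual Hellinger bound
\[
D(u',u)\ge2\sum_j\Bigl(u'_j-\sqrt{u_ju'_j}\Bigr)=\|\sqrt{u'}-\sqrt u\|^2,
\]
and \eqref{eq:tri} follows.
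\end{proof}

\subsection{Proof of Lemma~\ref{lem:chung}}

\begin{proof}
For some $c\in(0,1)$ and all large $k$, we have $\gamma_k\le1$ and $p/k\le(1-c)\gamma_k$. Let $w_k=k^pz_k$. Since $(1+1/k)^p\le1+p/k\le2$,
\[
w_{k+1}\le(1-c\gamma_k)w_k+2C\gamma_k\le\max\{w_k,\,2C/c\}.
\]
So $w_k$ is bounded.
\end{proof}

\section{Detailed Discussion of the Assumptions}\label{app:assumptions}

\subsection{The Original Assumptions Imply Ours}\label{app:compare}

Assumption~\ref{as:game}(i), Assumption~\ref{as:noise} and the conditions on $f_*$ are those of \citep{liu}. Assumption~\ref{as:game}(ii) follows from their bound on $\nabla_\theta v_\theta$, because $\Theta$ is convex.

They also assume that $v_\theta$ and $\tilde\nabla f(\theta,\cdot)$ are Lipschitz with respect to $\sqrt D$. At the pair $(x_*(\theta),x)$, these conditions read
\begin{equation}\label{eq:orig}
\|v_\theta(x)-v_\theta(x_*(\theta))\|\le C\,G(\theta,x),\qquad
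\|\tilde\nabla f(\theta,x)-\tilde\nabla f(\theta,x_*(\theta))\|\le\tilde H\,G(\theta,x).
\end{equation}
The vector $v_\theta(x_*(\theta))$ vanishes in the unconstrained case, and their simplex theorem assumes that it is bounded. So the first inequality gives Assumption~\ref{as:game}(iii).

The second inequality gives the rest of Assumption~\ref{as:f}, because the surrogate is exact at equilibrium. Indeed, \eqref{eq:vi} implies $\Phi(\theta,x_*(\theta))=0$ for both choices of $\Phi$, and $x_*$ is continuous by \eqref{eq:sens}. The matrix $\partial_x\Phi$ must be invertible for \eqref{eq:surrogate} to be defined. The implicit function theorem then gives $\partial_\theta x_*=-(\partial_x\Phi)^{-1}\partial_\theta\Phi$, and the chain rule gives $\tilde\nabla f(\theta,x_*(\theta))=\nabla f_*(\theta)$.

The original assumptions also ask for compact strategy sets, which an unconstrained game does not have. This does not affect us: the proof of Theorem~\ref{thm:main} applies unchanged to any closed convex $\cX$.

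\subsection{Strong Stability on the Simplex}

\begin{proposition}\label{prop:empty}
If some $d^i\ge2$, no simplex-constrained game satisfies both Assumption~\ref{as:game}(i) and the first inequality in \eqref{eq:orig}.
\end{proposition}
\begin{proof}
Fix $\theta$. Since $\cX$ is bounded, the two conditions give $G(\theta,x)^2\le C(1+G(\theta,x))$, so $G(\theta,\cdot)$ is bounded on positive profiles. Choose a coordinate $j$ of agent $i$ at which $x_*(\theta)$ is positive. Then $G(\theta,x)\to\infty$ as $x_j\to0$, a contradiction.
\end{proof}

\subsection{The Designer's Step Size}

\begin{proposition}\label{prop:threshold}
For every $\alpha\in(0,1/3]$, there is an unconstrained problem with $\mu=1$ that meets the regularity and step-size conditions of \citep{liu} and has $k^{2/3}\epsilon^\theta_k\to\infty$.
\end{proposition}
\begin{proof}
Take one agent, $\cX=\RR$, $\Theta=[0,1]$, $\psi(x)=x^2/2$ and $v_\theta(x)=-x$. The feedback has independent standard Gaussian noise $\xi_k$. Let
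\[
f(\theta,x)=\theta^2/2-\theta\phi(x),
\]
where $\phi:\RR\to[0,1]$ is even, $C^1$, Lipschitz, nondecreasing in $|x|$, and equal to $|x|/\log(1/|x|)$ near $0$. Then $x_*\equiv0$, $f_*(\theta)=\theta^2/2$, $\theta_*=0$ and $\tilde\nabla f=\theta-\phi(x)$, and the regularity conditions hold. The value $\beta=1/2$ meets the original bound on $\beta$. The bound on $\alpha/\beta^{3/2}$ holds as well, since $\nabla_\theta v_\theta=0$ leaves the constant $\rho_\theta>0$ of \citep{liu} free.

Start from $x_0=0$. The iterates are
\[
x_{k+1}=(1-\beta_k)x_k+\beta_k\xi_k,\qquad\theta_{k+1}=(1-\alpha_k)\theta_k+\alpha_k\phi(x_{k+1}),
\]
since the projection is never active. By induction, $x_{k+1}$ is a centered Gaussian with variance at least $\beta_k/2$. Hence $\EE\,\phi(x_{k+1})\ge c\,k^{-1/3}/\log k$ for some $c>0$ and all $k\ge k_0$. Also $1-\alpha_j\ge(j/(j+1))^{1/3}$, because $\alpha\le1/3$. Unrolling the recursion gives
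\[
\EE\,\theta_n\ge\sum_{k=k_0}^{n-1}\alpha_k\,\EE\,\phi(x_{k+1})\Bigl(\frac{k+1}{n}\Bigr)^{1/3}\ge\frac{c\,\alpha}{n^{1/3}}\sum_{k=k_0}^{n-1}\frac1{(k+1)\log k}.
\]
The last sum diverges, and $\epsilon^\theta_n\ge(\EE\,\theta_n)^2$.
\end{proof}

\end{document}
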